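\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\OK}{\mathcal{O}_K}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\bs}{\backslash}
\newcommand{\He}{\mathsf{T}}
\newcommand{\Rem}{\mathcal{R}}
\newcommand{\Ps}{\Phi^{\mathrm{sing}}}
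\newcommand{\sMatrix}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\cov}{covol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\SL}{SL}

\begin{document}

\title[Sharp asymptotics for automorphic Green functions]{Sharp asymptotics for automorphic Green functions on Hilbert modular surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an asymptotic formula for the automorphic Green function of the $m$-th Hirzebruch--Zagier divisor, uniformly on a Hilbert modular surface of arbitrary discriminant $D$. Apart from an explicit term supported very close to the divisor, the error is $O(m^{1/2+\theta_D+\ep})$, where $\theta_D\le 7/64$ is the best exponent towards the Ramanujan conjecture for Maass forms of level $D$ and nebentypus $\chi_D$. We show that this exponent is exact. At every point, the exponent $1/2$ holds unconditionally for a set of $m$ of density one. The generating series of the Green functions was known to converge almost everywhere. We determine its disc of convergence inside the unit disc at every point. The exceptional set has Hausdorff dimension~$2$, is residual, and contains no algebraic point off the divisors.
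\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In 1999, Bruinier attached an automorphic Green function to each Hirzebruch--Zagier divisor $T(m)$ on a Hilbert modular surface (cf.~\cite{Br1}). These functions are the archimedean data in the arithmetic version of the theorem of Hirzebruch and Zagier \cite{HZ} due to Bruinier, Burgos Gil and K\"uhn \cite{BBK}, and their integrals were computed in \cite{BK}. Buck \cite{Buck} extended the construction to the surface $X=X(\fa)$ of any fractional ideal $\fa$ in a real quadratic field $K$ of discriminant $D$. Writing $\Phi(m,z)$ for his function $\Phi(\fa,m,z)$, consider
\begin{equation}\label{series}
\sum_{m=1}^\infty \Phi(m,z)q^m,\qquad |q|<1.
\end{equation}
Buck proved $\int_X|\Phi(m,z)|\,\omega^2=O(m^2\log m)$ and deduced that \eqref{series} converges absolutely almost everywhere and is integrable (cf.~\cite[Theorems~1.2 and~5.8]{Buck}). This argument does not decide convergence at any given point.

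Values of such Green functions at a given point are important in arithmetic. They are the archimedean terms in the work of Charles \cite{Ch}, of Shankar and Tang \cite{ST}, and of Shankar, Shankar, Tang and Tayou \cite{SSTT} on exceptional reductions. In \cite{ST}, for instance, the sum of a Green function over the $p$-th Hecke orbit of an algebraic point of a Hilbert modular surface is shown to be $o(p\log p)$ for most of the primes $p$ considered there. In another direction, Ehlen and Sankaran \cite{ES} proved that the differences between Kudla's and Bruinier's Green functions, in which the singularities cancel, have a modular generating series.

In the present paper we replace Buck's bound by a pointwise asymptotic formula with the best possible exponent, and his almost everywhere statement by an exact criterion. We make no assumption on $D$ or $\fa$. Put
\[
q(m):=\frac{2\vol(T(m))}{\zeta_K(-1)}.
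\]
The divisor $T(m)$ is non-empty exactly for $m$ in certain residue classes modulo $D$, and for these $m$ the classical volume formulae give $q(m)=m^{1+o(1)}$ (cf.~\cite[Chapter~V]{vdG}). Let $d(m)$ be the number of divisors of $m$. Let $\theta_D\ge0$ be the least number such that $|\lambda_h(m)|\le d(m)m^{\theta_D}$ for the Hecke eigenvalues of all Maass cusp forms $h$ of weight $0$, level $D$ and nebentypus $\chi_D$. Kim and Sarnak \cite{KS} proved $\theta_D\le7/64$, and the Ramanujan conjecture for these forms says $\theta_D=0$. Finally, let $Y\colon X\to[1,\infty)$ be a continuous function which equals $y_1y_2$ in the standard coordinates near each cusp.

After the preliminaries of Section~\ref{pre}, we estimate in Section~\ref{theta} the mean square of a theta function in two modular variables. In Section~\ref{asym} this leads to our main result. The term $\Ps(m,z)\ge0$ in it is an explicit sum of at most $6d(m)$ logarithms, which vanishes if $\dist(z,T(m))\ge m^{-3/2}$ (cf.~Definition~\ref{sing-def}).

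\begin{theorem}[cf.~Theorem~\ref{main} and Corollary~\ref{pointwise}]
Uniformly for $m\in\N$ and $z\notin T(m)$ we have
\[
\Phi(m,z)=-q(m)+\Ps(m,z)+O\big(m^{1/2+\theta_D+\ep}\,Y(z)^{1/2+\ep}\big).
\]
For all $z$ outside a set of Hausdorff dimension $2$ we have
\[
\Phi(m,z)=-q(m)+O_z(m^{1/2+\theta_D+\ep}).
\]
For every $z\in\H^2$ we have $|\Phi(m,z)+q(m)|\le m^{1/2+\ep}$ for a set of $m$ of density one.
\end{theorem}

In Section~\ref{int} we integrate this formula and prove that its exponent cannot be lowered.

\begin{theorem}[cf.~Corollary~\ref{Lp} and Theorem~\ref{optimal}]
We have
\[
\int_X|\Phi(m,z)|\,\omega^2=2\vol(T(m))+O(m^{39/64+\ep}),
\]
and for $1\le p<2$
\[
\limsup_{m\to\infty}\frac{\log\|\Phi(m,\cdot)+q(m)\|_{L^p(X)}}{\log m}=\frac12+\theta_D.
\]
\end{theorem}

Hence uniform square root cancellation for all $m$ is equivalent to the open conjecture $\theta_D=0$. In Section~\ref{gen} we return to the series \eqref{series}. Put
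\[
\ell(m,z):=\log^+\frac1{\dist(z,T(m))},\qquad
\kappa(z):=\limsup_{m\to\infty}\frac{\log(1+\ell(m,z))}{m}\in[0,\infty].
\]

\begin{theorem}[cf.~Theorem~\ref{convergence}]
Let $z$ lie on no $T(m)$. Then \eqref{series} converges absolutely for $|q|<e^{-\kappa(z)}$ and diverges for $e^{-\kappa(z)}<|q|<1$. The set of such $z$ with $\kappa(z)>0$ has Hausdorff dimension $2$ and contains no point of $X(\overline\Q)$, although $\kappa=\infty$ on a dense $G_\delta$ set. For $0<|q|<1$ the series of absolute values lies in $L^p(X)$ if and only if $p<2$.
\end{theorem}

Several ingredients of the proofs come from earlier work. Green functions are pairings of Poincar\'e series with a Siegel theta function by \cite{Br2} and \cite{ES}. The $L^2$ norm of a difference of two theta kernels is the central object of Khayutin, Nelson and Steiner \cite{KNS}. We bound theta sums by a height function on the space of lattices as in Buterus, G\"otze, Hille and Margulis \cite{BGHM}, and we average this height by the method of Eskin, Margulis and Mozes \cite{EMM}. Here we apply that method to the positive and the negative plane separately, which loses only an arbitrarily small power. Hecke operators then carry the estimate from the first Fourier coefficient to the $m$-th.

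\section{Preliminaries}\label{pre}

We fix $K$ and $\fa$, and write $N=N(\fa)$ and $\fd=\sqrt D\,\OK$. Implied constants may depend on $K$, $\fa$ and $\ep$. The small numbers $\ep>0$ and $c>0$ may change from line to line.

\subsection{The surface and its lattice}
As in \cite{Buck}, let $X=\SL(\OK\oplus\fa)\bs\H^2$. Its volume form $\omega^2$ has total mass $\zeta_K(-1)$, and we put $d\mu=\omega^2/\zeta_K(-1)$. Distances refer to the product of the hyperbolic metrics. Let $L$ be the lattice $L(\fa)^\vee$ of \cite{Buck}. It consists of the matrices
\[
A=\frac1N\begin{pmatrix}a&\lambda'\\ \lambda&Nb\end{pmatrix},\qquad a,b\in\Z,\quad\lambda\in\fa\fd^{-1},
\]
and we equip it with $Q(A):=ND\det(A)=D(ab-\lambda\lambda'/N)$. This is the sum of the form $Dab$ and an integral binary form of discriminant $D$. Thus $L$ is even of signature $(2,2)$, level $D$ and determinant $D^3$. Its dual $L'$ lies in $D^{-1}L$.

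A point $z=x+iy\in\H^2$ splits $L\otimes\R$ into a positive and a negative plane. We write $A=A_++A_-$ accordingly and use the Euclidean norm, depending on $z$, for which
\[
Q(A)=|A_+|^2-|A_-|^2,\qquad |A|^2=|A_+|^2+|A_-|^2 .
\]
Put $a_x=a-\tr(\lambda x)+Nbx_1x_2$, $\lambda_1=\lambda-Nbx_2$ and $\lambda_2=\lambda'-Nbx_1$. The formulae of \cite[Section~2.3]{Buck} read
\begin{equation}\label{majorant}
Q(A)=D\Big(a_xb-\frac{\lambda_1\lambda_2}N\Big),\qquad
|A|^2=\frac D{2N}\Big(\frac{a_x^2}{y_1y_2}+\lambda_1^2\frac{y_1}{y_2}+\lambda_2^2\frac{y_2}{y_1}+N^2b^2y_1y_2\Big).
\end{equation}
For $Q(A)>0$ the curve $T_A=\{z: A_-=0\}$ is the graph $z_1=ASz_2$ with $S=\sMatrix{0}{-1}{1}{0}$, and $T(m)$ is the sum of the $T_A$ over the pairs $\pm A\in L$ with $Q(A)=m$. By \cite[Remark~2.1]{Buck},
\begin{equation}\label{g-dist}
g(A,z):=\frac{|A_-|^2}{Q(A)}=\sinh^2\Big(\frac{\dist(z,T_A)}{\sqrt2}\Big).
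\end{equation}

Moving a cusp to $\infty$ replaces $\fa$ by another ideal. After such moves, $X$ is covered by finitely many sets on which $x$ and $\log(y_1/y_2)$ are bounded and $y_1y_2\gg1$ (cf.~\cite[Chapter~I]{vdG}). Therefore $Y^\sigma$ is integrable if and only if $\sigma<1$. Moreover, by \eqref{majorant}, for each $z$ there is a basis $e_1,\dots,e_4$ of $L$ with
\begin{equation}\label{reduced}
\Big|\sum n_je_j\Big|^2\asymp Y^{-1}n_1^2+n_2^2+n_3^2+Yn_4^2,\qquad Y=Y(z).
\end{equation}
In particular,
\begin{equation}\label{gauss}
\sum_{0\ne A\in L'}e^{-2\pi v|A|^2}\ll
\begin{cases}
v^{-2}Y^{1/2},&0<v\le1,\\
(Y/v)^{1/2}e^{-cv/Y},&v\ge1/2.
\end{cases}
\end{equation}

For a lattice $\Lambda$ in a Euclidean space let $\alpha_i(\Lambda)$ be the maximum of $\cov(\Lambda_0)^{-1}$ over the subgroups $\Lambda_0$ of rank $i$. We put $\alpha_0=1$ and $\alpha=\max_i\alpha_i$. The usual bound for lattice points in terms of successive minima gives $\sum_{B\in\Lambda}e^{-\pi|B|^2}\ll\alpha(\Lambda)$. From \eqref{reduced} we obtain
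\begin{equation}\label{alphaL}
\alpha(L)\le\alpha(L')\ll Y^{1/2}.
\end{equation}

\subsection{Automorphic Green functions}
For $\Re(s)>1$ and $z\notin T(m)$ let
\[
\Phi(m,s,z)=\sum_{A\in L,\ Q(A)=m}Q_{s-1}(1+2g(A,z)),
\]
where $Q_{s-1}$ is the Legendre function. By definition, $\Phi(m,z)$ is the constant term at $s=1$ of the meromorphic continuation. Euler's integral gives
\[
Q_{s-1}(1+2g)=\frac12\int_0^1\frac{(r(1-r))^{s-1}}{(r+g)^s}\,dr=\int_0^\infty e^{-tg}w_s(t)\,dt
\]
with
\[
w_s(t):=\frac{t^{s-1}}{2\Gamma(s)}\int_0^1e^{-tr}(r(1-r))^{s-1}dr .
\]
We have $w_1(t)=(1-e^{-t})/(2t)$, and $w_s(t)\ll t^{-1}\min(1,t^{\Re(s)})$ for $|s-1|\le1/4$. The unfolding in the proof of \cite[Theorem~5.2]{Buck} applies to every measurable $k\ge0$ and yields
\begin{equation}\label{unfold}
\int_X\sum_{Q(A)=m}k(g(A,z))\,d\mu=2q(m)\int_0^\infty k(g)\,dg.
\end{equation}
We define
\[
S_m(t,z):=\sum_{Q(A)=m}e^{-tg(A,z)},\qquad E_m(t,z):=S_m(t,z)-\frac{2q(m)}t,
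\]
so that $E_m(t,\cdot)$ has mean zero. Since $\int_0^\infty w_s(t)\,dt/t=1/(2s(s-1))$, we get
\begin{equation}\label{laplace}
\Phi(m,s,z)=\frac{q(m)}{s(s-1)}+\int_0^\infty E_m(t,z)w_s(t)\,dt,\qquad\Re(s)>1.
\end{equation}
For $Q(A)=m$ we have $|A|^2=m(1+2g(A,z))$. Hence \eqref{gauss} and \eqref{unfold} give the crude bounds
\begin{equation}\label{crude}
S_m(1,z)\ll m^2Y^{1/2},\qquad q(m)\ll m^2.
\end{equation}

\subsection{Hecke operators}
Let $G=\SL_2(\R)$, $\Gamma=\Gamma_0(D)$ and $\chi=\chi_D$. On $L^2(\Gamma\bs G,\chi)$ we have for all $m\in\N$ the operator
\[
\He_mF(\gamma)=m^{-1/2}\sum_{ad=m}\chi(a)\sum_{b\bmod d}F\big(m^{-1/2}\sMatrix ab0d\gamma\big).
\]
Since $\chi$ is primitive, there are no oldforms and there is no residual spectrum. In each weight, the spectral decomposition consists of Hecke cusp forms and Eisenstein series which are eigenfunctions of every $\He_m$, including those with $(m,D)>1$ (cf.~\cite[Sections~4 and~6]{DFI}). The eigenvalues have modulus at most $d(m)$ for Eisenstein series and, by Deligne's theorem, for cusp forms coming from holomorphic forms. The remaining cusp forms come from weight $0$. Consequently,
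\begin{equation}\label{hecke}
\|\He_m\|\le d(m)m^{\theta_D}.
\end{equation}
As $\chi$ is non-trivial, $0$ does not belong to the spectrum of the Laplacian $\Delta=v^2(\partial_u^2+\partial_v^2)$ on $L^2(\Gamma\bs\H,\chi)$.

\section{Investigation of the theta function}\label{theta}

Let $\tau=u+iv$ and $\tau'=u'-iv'$ be independent variables with $v,v'>0$. For $\beta\in L'/L$ we put
\[
\Theta_{\beta,z}(\tau,\tau'):=\sum_{A\in\beta+L}e\big(\tau|A_+|^2-\tau'|A_-|^2\big),
\]
and we write $\Theta^*_{\beta,z}$ for the same sum without the term $A=0$.

\subsection{A mean value estimate}
Let $W=\R^2\oplus\R^2\oplus\R^4$. The group $G$ acts trivially on $\R^4$ and by two copies of the standard representation on the pairs $(B,C)\in\R^2\oplus\R^2$. We need the elements
\[
a_v(B,C)=(v^{1/2}B,v^{-1/2}C),\qquad n_u(B,C)=(B,C+uB).
\]
The next lemma is proved by the method of \cite[Section~5]{EMM}.

\begin{lemma}\label{margulis}
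For every lattice $\Lambda\subset W$ and $v>0$ we have
\[
\int_0^1\alpha(a_vn_u\Lambda)\,du\ll\max(v,v^{-\ep})\,\alpha(\Lambda).
\]
\end{lemma}
\begin{proof}
The eigenvalues of $a_v$ on the exterior algebra $\bigwedge W$ are $v^{j/2}$ with $|j|\le2$. This settles the case $v\ge1$. It also shows that the irreducible constituents of $\bigwedge W$ have dimension at most $3$. We claim that there is an absolute constant $C_0\ge1$ with
\begin{equation}\label{linear}
\frac14\int_{-2}^2|a_vn_u\xi|^{-1}du\le C_0|\xi|^{-1}\qquad\big(0<v\le1,\ 0\ne\xi\in\textstyle\bigwedge W\big).
\end{equation}
We may assume that $|\xi|=1$ and that $\xi$ lies in a constituent of dimension $k+1$ with $k\in\{1,2\}$. The coordinate of $n_u\xi$ which $a_v$ multiplies by $v^{-k/2}$ is a polynomial $P(u)$ of degree at most $k$ whose largest coefficient is $\asymp1$. We have $|a_vn_u\xi|\gg\max(v^{k/2},v^{-k/2}|P(u)|)$. So the set of $u\in[-2,2]$ with $|a_vn_u\xi|<r$ has measure $O(v^{1/2}r^{1/k})$ and is empty for $r<cv^{k/2}$. The integral is therefore $\ll1+v^{1/2}\int_{cv^{k/2}}^1r^{1/k-2}dr\ll1$, which proves \eqref{linear}.

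Fix $0<\delta\le1/3$ with $C_0+1\le\delta^{-\ep}$ and put $\mathcal AF(\Lambda)=\frac14\int_{-2}^2F(a_\delta n_u\Lambda)\,du$. Let $\varrho$ bound the norms of $(a_\delta n_u)^{\pm1}$ on $\bigwedge W$ for $|u|\le2$. For $0<i<8$ let $\Lambda_0$ be a primitive subgroup realizing $\alpha_i(\Lambda)$. If all other primitive subgroups of rank $i$ have covolume at least $\varrho^2\cov(\Lambda_0)$, then $a_\delta n_u\Lambda_0$ realizes $\alpha_i(a_\delta n_u\Lambda)$, and \eqref{linear} applies. Otherwise there is another one, $\Lambda_1$, of covolume less than $\varrho^2\cov(\Lambda_0)$. The inequality
\[
\cov(\Lambda_0\cap\Lambda_1)\cov(\Lambda_0+\Lambda_1)\le\cov(\Lambda_0)\cov(\Lambda_1)
\]
(cf.~\cite[Lemma~5.6]{EMM}) then gives $\alpha_i^2\le\varrho^2\alpha_{i-j}\alpha_{i+j}$ for some $j\ge1$. In both cases
\[
\mathcal A\alpha_i\le C_0\alpha_i+\varrho^2\max_{j\ge1}\sqrt{\alpha_{i-j}\alpha_{i+j}}.
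\]
Let $\tilde\alpha=\sum_{i=0}^8\eta^{i(8-i)}\alpha_i$ with $\eta=(7\varrho^2)^{-1}$. Then $\eta^{i(8-i)}\sqrt{\alpha_{i-j}\alpha_{i+j}}\le\eta^{j^2}\tilde\alpha$, and $\alpha_0$, $\alpha_8$ are $G$ invariant. Hence $\mathcal A\tilde\alpha\le(C_0+1)\tilde\alpha\le\delta^{-\ep}\tilde\alpha$.

Now $\mathcal A^n\tilde\alpha(\Lambda)$ is the mean of $\tilde\alpha(a_{\delta^n}n_u\Lambda)$ for $u=u_1+\delta u_2+\dots+\delta^{n-1}u_n$, where the $u_j$ are independent and uniform in $[-2,2]$. Since $|u-u_1|\le1$, the density of $u$ on $[0,1]$ is $1/4$. Thus $\int_0^1\tilde\alpha(a_{\delta^n}n_u\Lambda)\,du\le4\delta^{-n\ep}\tilde\alpha(\Lambda)$. The lemma follows on choosing $\delta^{n+1}<v\le\delta^n$.
\end{proof}

\begin{lemma}\label{meanvalue}
For all $\beta$, $z$, $v,v'>0$ and every square $I=[u_0,u_0+1]\times[u_0',u_0'+1]$ we have
\[
\int_I|\Theta_{\beta,z}(\tau,\tau')|^2\,du\,du'\ll(1+1/v)^{1+\ep}(1+1/v')^{1+\ep}\,Y(z).
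\]
\end{lemma}
\begin{proof}
We open the square and write the two summation variables as $C\pm B/2$ with $B\in L$. This gives
\[
\sum_{B\in L}e^{-\pi v|B_+|^2-\pi v'|B_-|^2}\sum_{C\in\beta+B/2+L}e^{-4\pi v|C_+|^2-4\pi v'|C_-|^2}
e\big(2u\langle B_+,C_+\rangle-2u'\langle B_-,C_-\rangle\big).
\]
Let $L^\sharp$ be one half of the Euclidean dual of $L$. The isometry $A\mapsto A_+-A_-$ maps it onto $L'$. The covolume of $L$ does not depend on $z$, so Poisson summation in $C$ shows
\[
|\Theta_{\beta,z}|^2\ll\frac1{vv'}\sum_{B\in L,\ C\in L^\sharp}
e^{-\pi(v|B_+|^2+|C_++uB_+|^2/v+v'|B_-|^2+|C_--u'B_-|^2/v')}.
\]
The last sum is $\ll\alpha(a_v^+n_u^+a_{v'}^-n_{-u'}^-(L\oplus L^\sharp))$, where the superscripts denote the two commuting actions of $G$ on $(B_+,C_+)$ and $(B_-,C_-)$. We apply Lemma~\ref{margulis} to each of them. It remains to bound $\alpha(\Lambda)$ for $\Lambda=n^+_{u_0}n^-_{-u_0'-1}(L\oplus L^\sharp)$. This lattice meets the subspace $B=0$ in $L^\sharp$ and projects to $L$ in the orthogonal complement. Hence $\alpha(\Lambda)\le\alpha(L)\alpha(L^\sharp)\ll Y(z)$ by \eqref{alphaL}.
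\end{proof}

\subsection{The invariant norm}
Let $\mathcal M$ be the space of holomorphic functions $f(\tau,\tau')$ with $f|\gamma=\chi(\gamma)f$ for $\gamma\in\Gamma$, where
\[
(f|\gamma)(\tau,\tau')=(c\tau+d)^{-1}(c\tau'+d)^{-1}f(\gamma\tau,\gamma\tau'),\qquad\gamma=\sMatrix abcd\in G.
\]
For $\tau'=\bar\tau$ the $\Theta_{\beta,z}$ are the components of the Siegel theta function, which transforms under $\SL_2(\Z)$ with the Weil representation of $L$ (cf.~\cite[Theorem~4.1]{Bor}). A holomorphic function is determined by its values on $\tau'=\bar\tau$. Therefore $\Theta_{0,z}\in\mathcal M$, and for $\gamma\in\SL_2(\Z)$ the function $\Theta_{0,z}|\gamma$ is a linear combination of the $\Theta_{\beta,z}$ with coefficients independent of $z$. In particular,
\begin{equation}\label{difference}
\big|(\Theta_{0,z}-\Theta_{0,w})|\gamma\big|\ll\sum_\beta\big(|\Theta^*_{\beta,z}|+|\Theta^*_{\beta,w}|\big).
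\end{equation}
By \eqref{gauss} we may define
\[
f_z:=\Theta_{0,z}-\int_X\Theta_{0,w}\,d\mu(w)\in\mathcal M.
\]
For $R>4$ the set $\Omega_R=\{|\tau-\tau'|^2\le Rvv'\}$ is $G$ invariant, and for $f\in\mathcal M$ we put
\[
\|f\|_R^2:=\int_{\Gamma\bs\Omega_R}|f|^2\,\frac{du\,dv\,du'\,dv'}{vv'}.
\]

\begin{proposition}\label{norm}
We have $\|f_z\|_R\ll(R\,Y(z))^{1/2+\ep}$.
\end{proposition}
\begin{proof}
On $\Omega_R$ the hyperbolic distance between $\tau$ and $\overline{\tau'}$ is at most $\log R$. Moving their midpoint into the standard fundamental domain and then translating, we see that every $\SL_2(\Z)$ orbit in $\Omega_R$ meets the set
\[
\mathcal S=\big\{0\le u\le1,\ \ |u-u'|\le\sqrt{Rvv'},\ \ v,v'\ge\tfrac12R^{-1/2},\ \ R^{-1}\le v'/v\le R\big\}.
\]
We claim that
\begin{equation}\label{siegel}
\int_{\mathcal S}|\Theta^*_{\beta,z}|^2\,\frac{du\,dv\,du'\,dv'}{vv'}\ll(RY)^{1+\ep}.
\end{equation}
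For fixed $v,v'$ the range of $(u,u')$ is covered by $O(\sqrt{Rvv'})$ unit squares. Our bounds are symmetric in $v$ and $v'$, so let $v\le v'$. By Lemma~\ref{meanvalue}, the part with $v\le1$ is
\begin{align*}
&\ll R^{1/2+\ep}\,Y\int_{R^{-1/2}/2}^1\int_v^{Rv}\Big(1+\frac1{v'}\Big)\frac{dv'}{\sqrt{v'}}\,\frac{dv}{v^{3/2}}\\
&\ll R^{1/2+\ep}\,Y\int_{R^{-1/2}/2}^1\Big(\frac{\sqrt R}v+\frac1{v^2}\Big)dv\ll R^{1+\ep}Y.
\end{align*}
By \eqref{gauss}, the part with $v\ge1$ is
\[
\ll\sqrt R\int_1^\infty\frac Yve^{-cv/Y}\int_v^{Rv}\frac{dv'\,dv}{\sqrt{vv'}}\ll RY\log(2Y).
\]
This proves \eqref{siegel}. With \eqref{difference} we obtain $\|\Theta_{0,z}-\Theta_{0,w}\|_R\ll(RY(z)+RY(w))^{1/2+\ep}$. We integrate over $w$ by Minkowski's inequality, using that $Y^{1/2+\ep}$ is integrable.
\end{proof}

\subsection{Fourier coefficients}
Every $f\in\mathcal M$ has an expansion $f=\sum_{n\in\Z}c_n(f,\tau-\tau')e(n\tau)$. We have $c_n(\Theta_{0,z},\zeta)=\sum_{Q(A)=n}e(\zeta|A_-|^2)$, and so
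\begin{equation}\label{coefficient}
c_m(f_z,i\rho)=E_m(2\pi m\rho,z)\qquad(m\in\N,\ \rho>0).
\end{equation}
For fixed $(\tau,\tau')$ the function $\gamma\mapsto(f|\gamma)(\tau,\tau')$ on $G$ is $\chi$ automorphic. The operator $\He_m$ on these functions corresponds to the operator
\[
\He_mf(\tau,\tau')=m^{-1/2}\sum_{ad=m}\chi(a)\frac ad\sum_{b\bmod d}f\Big(\frac{a\tau+b}d,\frac{a\tau'+b}d\Big)
\]
on $\mathcal M$. In geodesic polar coordinates, $\|f\|_R^2$ is an integral over the $G$ orbits in $\Omega_R$ of squared norms in $L^2(\Gamma\bs G,\chi)$. Hence \eqref{hecke} and a comparison of coefficients give
\begin{equation}\label{hecke2}
\|\He_mf\|_R\le d(m)m^{\theta_D}\|f\|_R,\qquad c_1(\He_mf,\zeta)=m^{-1/2}c_m(f,\zeta/m).
\end{equation}

\begin{lemma}\label{horocycle}
For $f\in\mathcal M$, $0<v\le1$ and $v'\ge v$ we have
\[
\sum_{n\in\Z}|c_n(f,i(v+v'))|^2e^{-4\pi nv}\ll\frac1{vv'}\|f\|^2_{36v'/v}.
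\]
\end{lemma}
\begin{proof}
The left hand side is $\int_0^1|f(u+iv,u-iv')|^2du$. The integrand is at most the mean of $|f|^2$ over the polydisc of radii $v/2$ and $v'/2$, which lies in $\Omega_{36v'/v}$. Let $U$ be the union of these polydiscs. A given point lies in the polydisc only for $u$ in an interval of length $v$. So the integral is $\ll v(vv')^{-2}\int_U|f|^2$, with Lebesgue measure on $U$. On $U$ the first coordinate has bounded real part and imaginary part at least $v/2$. Hence $U$ covers each point of the quotient $O(1/v)$ times (cf.~\cite[Lemma~2.10]{Iw}), and $\int_U|f|^2\ll v^{-1}\cdot vv'\,\|f\|^2_{36v'/v}$.
\end{proof}

\begin{proposition}\label{count}
For $t\ge4\pi$, $M\ge1$ and $\rho>0$ we have
\begin{align}
E_m(t,z)&\ll m^{1/2+\theta_D+\ep}\,t^\ep\,Y^{1/2+\ep},\label{count1}\\
\Big(\sum_{M\le m<2M}|E_m(2\pi m\rho,z)|^2\Big)^{1/2}&\ll(M+1/\rho)(1+M\rho)^\ep\,Y^{1/2+\ep}.\label{count2}
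\end{align}
\end{proposition}
\begin{proof}
By \eqref{coefficient} and \eqref{hecke2} we have $E_m(t,z)=\sqrt m\,c_1(\He_mf_z,it/2\pi)$. For \eqref{count1} apply Lemma~\ref{horocycle} to $\He_mf_z$ with $v=1$ and $v'=t/2\pi-1$, and use \eqref{hecke2} and Proposition~\ref{norm}. For \eqref{count2} apply it to $f_z$ with $v=\min(1/M,\rho/2)$ and $v'=\rho-v$. Its right hand side is then $\ll v^{-2}(v'/v)^\ep Y^{1+\ep}$.
\end{proof}

\section{Asymptotics of automorphic Green functions}\label{asym}

\subsection{Regularization}
Only small $t$ obstruct the convergence of \eqref{laplace} at $s=1$. For $\Re(s)>1$ we put
\[
J_m(s,z):=\int_0^{4\pi}E_m(t,z)w_s(t)\,dt.
\]

\begin{proposition}\label{small}
There is $r_0>0$ such that all $J_m(s,z)$ extend holomorphically to $|s-1|\le3r_0$ and satisfy $J_m(s,z)\ll m^{1/2+\theta_D+\ep}Y^{1/2+\ep}$ there. Moreover,
\[
\sum_{M\le m<2M}|J_m(1,z)|^2\ll M^{2+\ep}Y^{1+\ep}.
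\]
\end{proposition}
\begin{proof}
Let $F_z(\tau)=vf_z(\tau,\bar\tau)$. By \eqref{difference}, \eqref{gauss} and Minkowski's inequality, $F_z$ lies in $L^2(\Gamma\bs\H,\chi)$ and has norm $\ll Y^{1/2+\ep}$. Consider the Poincar\'e series
\[
P[\psi](\tau)=\sum_{\gamma\in\Gamma_\infty\bs\Gamma}\chi(\gamma)\psi(\Im\gamma\tau)e(-\Re\gamma\tau).
\]
By comparison with an Eisenstein series, it converges absolutely and is bounded whenever $\psi(v)\ll\min(1,v^\sigma)$ for some $\sigma>1$. Let $\psi_s(v)=4\pi ve^{2\pi v}w_s(4\pi v)$ for $v\le1$ and $\psi_s(v)=0$ for $v>1$. The first Fourier coefficient of $\He_mF_z$ is $m^{-1/2}ve^{-2\pi v}E_m(4\pi v,z)$. So unfolding gives, for $\Re(s)>1$,
\begin{equation}\label{pairing}
J_m(s,z)=\sqrt m\int_{\Gamma\bs\H}\He_mF_z\cdot P[\psi_s]\,\frac{du\,dv}{v^2}.
\end{equation}
For $|s-1|\le1/4$ we have $\psi_s(v)=C(s)v^se^{-2\pi v}+O(\min(1,v^{7/4}))$ with $C(s)$ holomorphic. The Poincar\'e series of the remainder is a holomorphic $L^2$ valued function of $s$. Following Selberg \cite{Se}, we continue $P_s=P[v^se^{-2\pi v}]$ by means of the identity
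\[
P_s=-4\pi s\,(\Delta-s(s-1))^{-1}P_{s+1}.
\]
The resolvent is holomorphic near $s=1$. So $P[\psi_s]$ is holomorphic and bounded in $L^2$ on a disc $|s-1|\le3r_0\le1/4$. The first assertion now follows from \eqref{pairing} and \eqref{hecke}.

Regard $J(s)=(J_m(s,z))_{M\le m<2M}$ as a vector in $\ell^2$. On the disc we have $\|J(s)\|\ll M^2Y^{1/2+\ep}$. If also $\sigma=\Re(s)>1$, we substitute $t=2\pi m\rho$ and obtain from \eqref{count2}
\[
\|J(s)\|\ll Y^{1/2+\ep}\int_0^{2/M}\frac{(M\rho)^\sigma}{\rho^2}\,d\rho\ll\frac{MY^{1/2+\ep}}{\sigma-1}.
\]
Hadamard's three circles theorem with center $1+r_0$ and radii $(1-\delta)r_0$, $r_0$ and $2r_0$ gives $\|J(1)\|\ll_\delta M^{1+O(\delta)}Y^{1/2+\ep}$ for small $\delta>0$.
\end{proof}

Taking the constant term in \eqref{laplace}, we conclude for $z\notin T(m)$
\begin{equation}\label{regularized}
\Phi(m,z)+q(m)=J_m(1,z)+\int_{4\pi}^\infty E_m(t,z)w_1(t)\,dt.
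\end{equation}

\subsection{The singular part}
Only few components of $T(m)$ can pass very close to one point. A similar observation is used in \cite{ST}.

\begin{lemma}\label{close}
There is $0<c_0<1/10$ with the following property. For all $M\ge1$ and $z\in\H^2$, the vectors $A\in L$ with $0<Q(A)\le2M$ and $|A_-|^2\le c_0/(M^2Y)$ lie in a positive definite sublattice of rank at most $2$.
\end{lemma}
\begin{proof}
By \eqref{alphaL}, a non-zero wedge product of vectors of $L$ has norm $\gg Y^{-1/2}$. Our vectors satisfy $|A_+|\ll\sqrt M$, and the $A_+$ lie in a plane. So a wedge product of three of them has norm $\ll(c_0/Y)^{1/2}$, and it vanishes if $c_0$ is small.

Let two of them, $A$ and $B$, be independent. Their Gram determinant with respect to $Q$ is a positive multiple of
\[
|A\wedge B|^2-2|A_+\wedge B_-+A_-\wedge B_+|^2.
\]
The first term is $\gg1/Y$ and the second is $\ll c_0/Y$. So the determinant is positive for small $c_0$. As $Q(A)>0$, the plane they span is positive definite.
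\end{proof}

\begin{definition}\label{sing-def}
With $\eta=\eta(m,z):=c_0/(m^3Y(z))$ we put
\[
\Ps(m,z):=\frac12\sum_{Q(A)=m}\log^+\frac{\eta}{g(A,z)}.
\]
\end{definition}

A positive definite integral form of rank at most $2$ represents $m$ at most $6d(m)$ times. By Lemma~\ref{close}, at most $6d(m)$ vectors with $Q(A)=m$ have $g(A,z)\le\eta$. Together with \eqref{g-dist} this gives
\begin{equation}\label{sing-bound}
2\ell(m,z)-O(\log(2mY))\le\Ps(m,z)\le6d(m)\,\ell(m,z).
\end{equation}

\subsection{The asymptotic formula}

\begin{theorem}\label{main}
For $z\notin T(m)$ write $\Phi(m,z)=-q(m)+\Ps(m,z)+\Rem(m,z)$. Then, uniformly in $m$, $M$ and $z$,
\[
\Rem(m,z)\ll m^{1/2+\theta_D+\ep}\,Y(z)^{1/2+\ep},\qquad
\sum_{\substack{m\le M\\ z\notin T(m)}}|\Rem(m,z)|^2\ll M^{2+\ep}\,Y(z)^{1+\ep}.
\]
\end{theorem}
\begin{proof}
We cut the integral in \eqref{regularized} at $t_1=\eta^{-2}$ and first treat $t\ge t_1$. By \eqref{crude}, the term $2q(m)/t$ contributes $O(q(m)/t_1)=O(1)$. The vectors with $g(A,z)>\eta$ contribute at most
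\[
S_m(1,z)\int_{t_1}^\infty e^{-\eta t/2}\,\frac{dt}t\ll m^2Y^{1/2}\eta\ll1.
\]
Each of the at most $6d(m)$ remaining vectors contributes
\[
\int_{t_1}^\infty e^{-tg}w_1(t)\,dt=\frac12\log^+\frac1{t_1g}+O(1)=\frac12\log\frac\eta g+O(\log(2mY)),
\]
where $g=g(A,z)$. Therefore
\[
\Rem(m,z)=J_m(1,z)+\int_{4\pi}^{t_1}E_m(t,z)w_1(t)\,dt+O\big(d(m)\log(2mY)\big).
\]
The first bound follows from Proposition~\ref{small} and \eqref{count1}. For $M\le m<2M$ the integral is $\ll\int|E_m(2\pi m\rho,z)|\,d\rho/\rho$, taken over $1/M\le\rho\ll M^5Y^2$. By Minkowski's inequality and \eqref{count2}, its $\ell^2$ norm in $m$ is $\ll M^{1+\ep}Y^{1/2+\ep}$. Proposition~\ref{small} and dyadic summation give the second bound.
\end{proof}

\begin{corollary}\label{pointwise}
Let $\mathcal N$ be the set of $z\in\H^2$ with $\ell(m,z)>\sqrt m$ for infinitely many $m$.
\begin{enumerate}[(i)]
\item The set $\mathcal N$ has Hausdorff dimension $2$. A point with algebraic coordinates lies in $\mathcal N$ only if it lies on some $T(m)$. For $z\notin\mathcal N$ we have
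\[
\Phi(m,z)=-q(m)+O_z(m^{1/2+\theta_D+\ep}).
\]
\item For every $z\in\H^2$ and $\ep>0$, the set of $m$ with $z\in T(m)$ or $|\Phi(m,z)+q(m)|>m^{1/2+\ep}$ has density zero.
\end{enumerate}
\end{corollary}
\begin{proof}
(i) Since $T(m)\subset T(k^2m)$ as sets, $\mathcal N$ contains every $T(m)$. Fix a compact subset of $\H^2$. If $Q(A)=m$ and $T_A$ passes within distance $1$ of it, then $A$ has entries $O(\sqrt m)$. So there are $O(m^2)$ such $A$. Hence the part of the compact set where $\ell(m,z)>\sqrt m$ is covered by $O(m^2r_m^{-2})$ balls of radius $r_m=e^{-\sqrt m}$. As $\sum m^2r_m^{\sigma-2}<\infty$ for $\sigma>2$, the dimension is $2$.

Now let $z$ have algebraic coordinates and lie on no $T(m)$. For $A$ as above, $Nbz_1z_2-\lambda z_1-\lambda'z_2+a$ is a non-zero element of a fixed number field, of logarithmic height $O(\log2m)$. Liouville's inequality gives $\ell(m,z)\ll_z\log2m$. The asymptotic formula follows from Theorem~\ref{main} and \eqref{sing-bound}.

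(ii) By Theorem~\ref{main}, only $o(M)$ integers $m\in[M,2M)$ have $|\Rem(m,z)|>m^{1/2+\ep}$. By Lemma~\ref{close}, all $m\in[M,2M)$ with $z\in T(m)$ or $\Ps(m,z)\ne0$ are values of one positive definite integral form of rank at most $2$. Such a form has $o(M)$ values below $2M$, uniformly in the form. Indeed, a binary form of discriminant $-\delta$ has $O(M/\sqrt\delta+\sqrt M)$ of them, and each of the finitely many classes with bounded $\delta$ represents a set of density zero.
\end{proof}

\section{Integrability and optimality}\label{int}

\begin{corollary}\label{Lp}
For $1\le p<2$ we have $\|\Phi(m,\cdot)+q(m)\|_{L^p(X)}\ll_pm^{1/2+\theta_D+\ep}$. In particular,
\[
\int_X|\Phi(m,z)|\,\omega^2=2\vol(T(m))+O(m^{1/2+\theta_D+\ep}).
\]
\end{corollary}
\begin{proof}
We have $Y^{1/2+\ep}\in L^p(X)$ for small $\ep$. By H\"older's inequality, \eqref{unfold} and \eqref{crude},
\[
\int_X\Ps(m,z)^p\,d\mu\ll d(m)^{p-1}q(m)\int_0^{m^{-3}}\log^p\Big(\frac1{m^3g}\Big)dg\ll1.
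\]
Now apply Theorem~\ref{main}.
\end{proof}

For the converse we test $\Phi(m,\cdot)$ against Doi--Naganuma lifts of Maass forms. Let
\[
h(\tau)=\sqrt v\sum_{n\ne0}\rho_h(n)K_{ir}(2\pi|n|v)e(nu)
\]
be a Hecke--Maass cusp form for $(\Gamma,\chi)$ with $\rho_h(1)=1$. Then $\rho_h(n)=\lambda_h(n)$ and $\rho_h(-n)=\pm\lambda_h(n)$ for $n\in\N$, and $|\Im r|<1/2$. We call $h$ \emph{admissible} if $\lambda_h(p)\lambda_h(l)\ne0$ for some inert prime $p$ and some split prime $l=N(\fl)$ such that $\fl\fa$ is principal.

\begin{lemma}\label{admissible}
Admissible forms exist. If $h$ is not admissible, then $|\lambda_h(m)|\le d(m)$ for all $m$.
\end{lemma}
\begin{proof}
Fix such primes $p$ and $l$. By Kuznetsov's formula (cf.~\cite[Section~5]{DFI}), the sum $\sum_{|r_j|\le T}|\rho_j(pl)|^2/\cosh(\pi r_j)$ over an orthonormal Hecke basis grows like $T^2$, the continuous spectrum being of lower order. So some $h$ has $\lambda_h(pl)\ne0$.

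Let $\Pi$ be the base change of $h$ to $K$ (cf.~\cite{La}). Suppose that $\Pi$ is not cuspidal, or that $\Pi\cong\Pi\otimes\psi$ for a class group character $\psi\ne1$. Then $h$ or $\Pi$ is induced from a Hecke character (cf.~\cite{LL}), and $|\lambda_h(m)|\le d(m)$.

In the remaining case we show that $h$ is admissible. As $\Pi$ is cuspidal, $h$ differs from its twist by $\chi$, so $\lambda_h(p)\ne0$ for some inert $p$. Moreover, $L(s,\Pi\times\tilde\Pi\otimes\psi)$ has a pole at $s=1$ for $\psi=1$, and is finite and non-zero there for the other class group characters (cf.~\cite{JS}, \cite{Sh}). In its logarithm, higher prime powers and primes of degree two contribute $O(1)$ because $\theta_D<1/4$. By orthogonality of characters, $\sum|\lambda_h(N(\fl))|^2/N(\fl)$ diverges over the split primes $\fl$ of each ideal class.
\end{proof}

Let $\vartheta(\tau,z)=v\Theta_{0,z}(\tau,\bar\tau)$, and let $\Delta_j$ be the Laplacian in $z_j$. We recall the identity
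\begin{equation}\label{laplacians}
\Delta\vartheta=\Delta_1\vartheta=\Delta_2\vartheta.
\end{equation}
Indeed, a term with $Q(A)=m>0$ is a multiple of $te^{-t(g+1/2)}e(mu)$ with $t=4\pi mv$. On it the operators $t^2(\partial_t^2-1/4)$ and $g(1+g)\partial_g^2+(1+2g)\partial_g$ agree. The identity extends to all terms because they are real analytic in $A$.

\begin{lemma}\label{lift}
For admissible $h$ the function
\[
\ph(z):=\int_{\Gamma\bs\H}\vartheta(\tau,z)\overline{h(\tau)}\,\frac{du\,dv}{v^2}
\]
is not identically zero and satisfies $\ph(z)\ll_he^{-c\sqrt{Y(z)}}$.
\end{lemma}
\begin{proof}
We proceed as in \cite[Sections~5 and~7]{Bor}. Put $Z=Ny_1y_2/D$. By \eqref{majorant}, Poisson summation in $a$ gives $\vartheta=\sum_{b,d\in\Z}\vartheta_{b,d}$ with
\begin{align*}
\vartheta_{b,d}=\sqrt{Zv}\,e^{-\pi Z|Db\tau+d|^2/v}\sum_{\lambda\in\fa\fd^{-1}}&e\Big(d\tr(\lambda x)-Nbdx_1x_2-\frac{Du}N\lambda_1\lambda_2\Big)\\
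&\times\exp\Big(-\frac{\pi Dv}N\Big(\lambda_1^2\frac{y_1}{y_2}+\lambda_2^2\frac{y_2}{y_1}\Big)\Big).
\end{align*}
For fixed $x$ and $y_1/y_2$, the function $\vartheta/\sqrt Z$ is a general Dirichlet series in $Z$. For generic $\tau$ its exponents determine $\pm(b,d)$. Comparing coefficients in $\vartheta(\gamma\tau,z)=\chi(\gamma)\vartheta(\tau,z)$, we see that $\vartheta_{0,0}$ is $\chi$ automorphic and that
\begin{equation}\label{coprime}
\sum_{(Db,d)=1}\vartheta_{b,d}(\tau)=\sum_{\gamma\in\Gamma_\infty\bs\Gamma}\chi(\gamma)(\vartheta_{0,1}+\vartheta_{0,-1})(\gamma\tau).
\end{equation}

We first prove the decay. The function $\vartheta_{0,0}$ is a theta series of the binary form $-D\lambda\lambda'/N$. An inert prime $p$ divides a value of this form only if $\lambda\in p\fa\fd^{-1}$. Since $\chi(p)=-1$, it follows that $\He_p\vartheta_{0,0}=0$. Hence $\vartheta_{0,0}$ is orthogonal to $h$. A fundamental domain for $\Gamma$ consists of the points $\tau=\gamma\tau_0$, with finitely many $\gamma\in\SL_2(\Z)$ and $\tau_0=u_0+iv_0$ in the standard fundamental domain. There $h\ll e^{-cv_0}$ and, for bounded $\log(y_1/y_2)$ and $Z\gg1$,
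\[
\vartheta-\vartheta_{0,0}\ll\sqrt Z\,v_0^{O(1)}e^{-cZ/v_0}.
\]
This gives the decay at $\infty$. The argument applies to every ideal, hence to every cusp.

Now let $\nu$ generate $\fl\fa\fd^{-1}$. We compute the coefficient of $e(\tr(\nu x))$. Suppose that a prime $p_0$ divides $Db$ and $d$. Let $\fc=p_0\OK$ if $p_0\mid b$, and otherwise let $\fc$ be the ramified prime above $p_0$. For $\xi\in(\fc\fa)^{-1}$ we have $Nb\xi'\in\fa\fd^{-1}$. The substitution $(x,\lambda)\mapsto(x+\xi,\lambda+Nb\xi')$ fixes $\lambda_1$ and $\lambda_2$, and it changes the phase by $d\tr(\lambda\xi)+Nbd\,\xi\xi'\in\Z$. So all frequencies of $\vartheta_{b,d}$ lie in $\fc\fa\fd^{-1}$, which does not contain $\nu$. Thus only \eqref{coprime} contributes.

Put $n=-D\nu\nu'/N=\pm l$ and take $y_1/y_2=|\nu'/\nu|$. By unfolding, the $\nu$-th coefficient of $\ph$ is
\[
2\,\overline{\rho_h(n)}\,\sqrt Z\int_0^\infty e^{-\pi Z/v}e^{-2\pi lv}K_{ir}(2\pi lv)\,\frac{dv}v.
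\]
Here $\rho_h(n)\ne0$, and the integral is the Laplace transform of a non-zero function of $1/v$. So it does not vanish for all $Z$.
\end{proof}

\begin{theorem}\label{optimal}
For $1\le p<2$ we have
\[
\limsup_{m\to\infty}\frac{\log\|\Phi(m,\cdot)+q(m)\|_{L^p(X)}}{\log m}=\frac12+\theta_D.
\]
\end{theorem}
\begin{proof}
The upper bound is Corollary~\ref{Lp}. Assume that $\|\Phi(m,\cdot)+q(m)\|_{L^1(X)}\ll m^{1/2+\sigma}$ for some $\sigma\in\R$. We have to show $\sigma\ge\theta_D$.

Let $h$ be admissible and $\ph$ as in Lemma~\ref{lift}. By \eqref{laplacians} we have $\Delta_j\ph=-(1/4+r^2)\ph$. So $\ph$ has mean zero, and by elliptic estimates its derivatives decay rapidly as well. Put
\[
H(\tau)=\int_X\vartheta(\tau,z)\overline{\ph(z)}\,d\mu.
\]
By \eqref{laplacians} and Green's formula, $H$ has the same Laplace eigenvalue as $h$. The term $A=0$ does not contribute, so \eqref{gauss} and the decay of $\ph$ show that $H$ vanishes at all cusps. Thus $H$ is a Maass cusp form, and $\langle H,h\rangle=\int_X|\ph|^2d\mu>0$. Comparing $m$-th Fourier coefficients, we find
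\[
\int_XS_m(t,z)\overline{\ph(z)}\,d\mu=\rho_H(m)\sqrt{4\pi m/t}\;e^{t/2}K_{ir}(t/2).
\]
We integrate \eqref{laplace} against $\overline\ph$ and let $s\downarrow1$. Dominated convergence applies on $X$ by Proposition~\ref{small} and \eqref{unfold}, and in $t$ because $|\Im r|<1/2$. We obtain
\begin{align*}
\int_X(\Phi(m,z)+q(m))\overline{\ph(z)}\,d\mu
&=\pi\sqrt m\,\rho_H(m)\int_0^\infty I_{1/2}(t)K_{ir}(t)\,\frac{dt}t\\
&=\frac{\pi\sqrt m\,\rho_H(m)}{1/4+r^2}.
\end{align*}
Since $\ph$ is bounded, it follows that $\rho_H(m)\ll m^\sigma$ for $m\in\N$.

The form $H$ is a finite linear combination of Hecke eigenforms in which $h$ occurs. By multiplicity one, a polynomial in the Hecke operators maps $H$ to $h$. Hecke operators preserve the bound on the coefficients, so $\lambda_h(m)\ll_hm^\sigma$. Hence, for every prime $p_0$, the series
\[
\sum_{k\ge0}\lambda_h(p_0^k)T^k=\big(1-\lambda_h(p_0)T+\chi(p_0)T^2\big)^{-1}
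\]
converges for $|T|<p_0^{-\sigma}$, and the local parameters of $h$ have modulus at most $p_0^\sigma$. This gives $\sigma\ge0$ and $|\lambda_h(m)|\le d(m)m^\sigma$. By Lemma~\ref{admissible} we conclude $\sigma\ge\theta_D$.
\end{proof}

\section{Convergence of the generating series}\label{gen}

Let $\mathcal G\subset\H^2$ be the complement of the union of all $T(m)$. For algebraic points of $X$ we need a Diophantine bound of the kind used in \cite{SSTT}. A weak one suffices.

\begin{lemma}\label{liouville}
If $z\in\mathcal G$ lies over a point of $X(\overline\Q)$, then $\ell(m,z)\ll_zm^{O(1)}$.
\end{lemma}
\begin{proof}
For $w\in\H^2$ let $B_w=\C^2/(\OK w+\fd^{-1})$ with its principal polarization. Let $j(w)\in\mathbb P^n(\C)$ be its moduli point in a fixed projective embedding of the Siegel threefold over $\Q$. The map $j$ is holomorphic with discrete fibers, and by assumption $B_z$ is defined over a number field.

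Let $Q(A)=m$. The reflection of $z$ in $T_A$ is $w=(ASz_2,A'Sz_1)$, and $\dist(z,w)=2\dist(z,T_A)>0$. A $\C$ linear map carries the lattice of $B_w$ to $\OK(\lambda z-a)+\fd^{-1}(Nbz-\lambda')$. So there is an isogeny between $B_w$ and $B_z$ of degree $k\ll m^2$. Consequently $B_w$ and its polarization are defined over a bounded extension of the $k$-torsion field of $B_z$, and $j(w)$ has degree $\ll_zm^{O(1)}$.

The Faltings heights of $B_w$ and $B_z$ differ by at most $\frac12\log k$, and the Weil height of a moduli point is bounded linearly in terms of the Faltings height (cf.~\cite{Fa}). So $j(w)$ has height $\ll_z\log2m$. If $w$ is close enough to $z$, then $j(w)\ne j(z)$. Liouville's inequality then bounds $-\log\dist(j(z),j(w))$ by $O_z(m^{O(1)})$. Since $j$ is locally Lipschitz, the lemma follows.
\end{proof}

This bound is too weak to give the formula of Corollary~\ref{pointwise}(i) at points of $X(\overline\Q)$, where we only have part (ii) of that corollary. It does suffice for the generating series.

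\begin{theorem}\label{convergence}
\leavevmode
\begin{enumerate}[(i)]
\item For $z\in\mathcal G$ the series \eqref{series} converges absolutely if $|q|<e^{-\kappa(z)}$ and diverges if $e^{-\kappa(z)}<|q|<1$.
\item We have $\kappa(z)=0$ if $z\in\mathcal G$ has algebraic coordinates or lies over $X(\overline\Q)$.
\item The set $\{z\in\mathcal G:\kappa(z)>0\}$ has Hausdorff dimension $2$. It contains a dense $G_\delta$ subset of $\H^2$ on which \eqref{series} diverges for every $q\ne0$.
\item For $0<|q|<1$ and $p\ge1$, the function $\sum_m|\Phi(m,z)q^m|$ lies in $L^p(X)$ if and only if $p<2$.
\end{enumerate}
\end{theorem}
\begin{proof}
Theorem~\ref{main}, \eqref{sing-bound} and \eqref{crude} give
\[
2\ell(m,z)-O_z(m^2)\le|\Phi(m,z)|\le6d(m)\ell(m,z)+O_z(m^2).
\]
So (i) follows from the root test. Part (ii) follows from Corollary~\ref{pointwise}(i) and Lemma~\ref{liouville}.

The set in (iii) lies in $\mathcal N$, so its dimension is at most $2$. The sets
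\[
U_n=\bigcup_{m\ge n}\big\{z:\ell(m,z)>e^{m^2}\big\}
\]
are open and contain every $T_A$. On the $G_\delta$ set $U=\mathcal G\cap\bigcap_nU_n$ we have $\kappa=\infty$. Since $L\otimes\Q$ is dense in the real $2\times2$ matrices, the union of the $T_A$ meets each slice $\H\times\{z_2\}$ in a countable dense set. By Baire's theorem, $U$ is dense in each slice. Thus $U$ is dense in $\H^2$ and projects onto $\H$, so its dimension is at least $2$.

For $p<2$, part (iv) follows from Corollary~\ref{Lp} and \eqref{crude}. For the converse choose $\lambda_0\in\fa\fd^{-1}$ with $\lambda_0>0>\lambda_0'$, and let $m=-D\lambda_0\lambda_0'/N$. By \cite[Lemmas~3.4, 3.5 and Theorem~3.11]{Buck}, for large $y_1y_2$ the mean of $\Phi(m,z)$ over $x\in\R^2/\fa^{-1}$ is
\[
4\pi\sum_\lambda\min(|\lambda|y_1,|\lambda'|y_2)+O_m(\log(y_1y_2)),
\]
where $\lambda$ runs through the positive elements of $\fa\fd^{-1}$ of norm $\lambda_0\lambda_0'$. For bounded $\log(y_1/y_2)$ this is $\gg_mY^{1/2}$. Since $Y$ is not integrable near the cusp, $\Phi(m,\cdot)$ does not lie in $L^2(X)$.
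\end{proof}

\end{document}
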